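\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Single-Class Lattices without the Mass Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the primitive positive definite $\Z$-lattices of class number $1$ and dimension at least $3$ are finite in number, have dimension at most $10$, and are exactly the output of an explicit search. This replaces the theoretical part of the classification by \textsc{Lorch} and \textsc{Kirschmer}, including the theorem of \textsc{Watson} on which it depends. The proof counts short vectors in different lattices of one genus, and uses neither the mass formula nor genus symbols. The machine computation which produces the tables is not repeated.
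\end{abstract}

\maketitle

\section{Introduction}

A lattice is \emph{single-class} if its genus contains only one isometry class. Finiteness results for positive definite lattices of this kind go back to \textsc{Magnus} \cite{magnus}, who used the mass formula. \textsc{Watson} showed in \cite{watson63} that their dimension is at most $10$, and went on to determine many of them by hand. The ternary ones appear in the work of \textsc{Jagy}, \textsc{Kaplansky} and \textsc{Schiemann} \cite{jks}, and the maximal ones were listed by \textsc{Hanke} \cite{hanke}.

The classification in dimension $\geq 3$ was completed by \textsc{Lorch} and \textsc{Kirschmer} \cite{lk}. They quote Watson's bound on the dimension and reduce the remaining problem to a machine computation. Their reduction needs the \textsc{Conway--Sloane} genus symbols, estimates for the factors of the mass formula, and a minimisation over $2$-adic local masses.

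\subsection{Statement of results}
We carry out the reduction with none of these tools, and prove the bound on the dimension as well. The prime $2$ needs no separate local theory.

\begin{theorem}\label{thm:main}
Up to isometry there are finitely many primitive single-class lattices of dimension $n\geq 3$, and none with $n>10$. For $3\leq n\leq 10$, Algorithm~\ref{alg} terminates and returns exactly one representative of each of them.
\end{theorem}

The algorithm starts from lattices of determinant less than $2^{26}$ and passes to sublattices at an explicit finite set of primes. The proof of Theorem~\ref{thm:main} can be checked entirely by hand.

In one respect this note falls short of \cite{lk}. That paper also runs its algorithm, and finds $794$, $481$, $295$, $186$, $86$, $36$, $4$ and $2$ lattices in dimensions $3,\dots,10$. We have not run Algorithm~\ref{alg}. These numbers and the tables behind them are therefore not verified here, and we do not use them. Our bounds also leave more candidates to be tested than the mass bounds do.

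The descent in Lemma~\ref{lem:descent} is Watson's \cite{watson62}, as is the practice of studying a single-class form through the small forms it must represent. The two-stage plan of the search is that of \cite{lk}. The action of the isometry group on the fibres of the descent was used by \textsc{Chan} and \textsc{Oh} \cite{chanoh} for ternary lattices. Neighbours are due to \textsc{Kneser} \cite{kneser57}. The two steps for which we know no earlier source are Lemma~\ref{lem:short} and the proof of Proposition~\ref{prop:rank}.

\section{Preliminaries}

\subsection*{Lattices and genera}
A \emph{lattice} is a free $\Z$-module $L$ of finite rank $n$ with a positive definite quadratic form $Q\colon L\to\Z$. We put $(x,y)=Q(x+y)-Q(x)-Q(y)$, and $\det(L)$ is the determinant of this bilinear form. A \emph{root} is a vector with $Q=1$. We call $L$ \emph{primitive} if $Q(L)$ generates $\Z$. In \cite{lk} the bilinear form is normalised instead. Both conventions select one lattice from each similarity class, and scaling does not affect the class number.

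The letters $p,q$ denote primes. Write $V=\Q L$ and $L_p=\Z_p\otimes L$. Suppose that $g=(g_q)$ is a family of isometries of the spaces $V_q$, with $g_qL_q=L_q$ for almost all $q$. Then $gL$ denotes the lattice in $V$ with completions $g_qL_q$. These lattices form the genus of $L$. So $L$ is single-class if and only if every $gL$ equals $\sigma L$ for some isometry $\sigma$ of $V$.

We call $L$ \emph{maximal} if $Q$ is integral on no larger lattice in $V$. A $\Z_p$-lattice is \emph{unimodular} if its determinant is a unit. The hyperbolic plane $H$ has a basis $e,f$ with $Q(se+tf)=st$.

\subsection*{Standard facts}
Besides the theorems of Hasse--Minkowski and Witt over fields, we use the following.

\begin{itemize}
\item[(A)] Let $Y$ and $K$ be $\Z_p$-lattices with $Q$ integral and $Y$ unimodular. Every isometric embedding $Y/pY\to K/pK$ lifts to an embedding $Y\to K$. The image of an embedding $Y\to K$ is an orthogonal summand, and any two embeddings differ by an element of $\Aut(K)$. This includes $p=2$; see \cite[\S\S4, 15]{kneser}.

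\item[(B)] The maximal lattices on $V$ form one genus, and every lattice contained in $V$ lies in one of them. Every positive definite rational space of dimension $\leq n-3$ embeds in $V$; see \cite[63:21, 66:3, 82:18, 91:2]{omeara}. Hence every lattice of rank $\leq n-3$ embeds in some maximal lattice on $V$.

\item[(C)] The lattices of given rank and determinant fall into finitely many classes, which can be listed. Isometry and local isometry are decidable \cite[Chapter~15]{splag}, and hence so is the property of being single-class. The group $\Aut(L)$ is computable, and by Minkowski's lemma it embeds in $\mathrm{GL}_n(\F_3)$.

\item[(D)] We use the root lattices $A_k$, $D_k$, $E_k$ of \cite[Chapter~4]{splag}. The group $\Aut(E_8)$ is transitive on the vectors with $Q=1$, on those with $Q=2$, on those with $Q=3$, and on the sublattices isometric to $A_4$.
\end{itemize}

\subsection*{The rank modulo $p$}
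Put
\[
\Lambda_p(L)=\{x\in L:\ Q(x)\in p\Z,\ (x,L)\subseteq p\Z\},\qquad
r_p(L)=\dim_{\F_p}L/\Lambda_p(L),
\]
and likewise for $\Z_p$-lattices. Note that $p^{\,n-r_p(L)}$ divides $\det(L)$, and that splitting off $H$ lowers $r_p$ by $2$.

\begin{lemma}\label{lem:local}
Let $r=r_p(L)$.
\begin{enumerate}
\item If $r\geq k+1$, every unimodular $\Z_p$-lattice of rank $k$ embeds in $L_p$. In particular, if $r\geq3$ then $L_p=H\perp C$, and $L_p$ represents all of $\Z_p$.
\item If $r\geq 2$, then $L_p$ represents every unit.
\item If $r\geq k+2$, then $A_k$ embeds in $L_p$.
\item If $L$ is maximal, then $r\geq n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the quadratic space $L/\Lambda_p(L)$ over $\F_p$, every nonzero isotropic vector lies in a hyperbolic plane. So this space is a sum of hyperbolic planes and an anisotropic space of dimension $\leq 2$. Such a space contains every nondegenerate space of smaller dimension. (For $p=2$, note that $H\perp\langle1\rangle$ contains the anisotropic plane.) Now (A) gives (1).

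If $r\geq2$, the space contains a nondegenerate plane. This plane represents every nonzero element of $\F_p$, and Hensel's lemma gives (2).

The lattices $A_k\subset A_{k+1}$ have the coprime determinants $k+1$ and $k+2$. One of them is unimodular at $p$, so (3) follows from (1).

If $n-r\geq3$, the form $Q/p$ on $\Lambda_p(L)/pL$ has a nontrivial zero $u$. Then $Q$ is integral on $L+\Z u/p$, which proves (4).
\end{proof}

\section{Single-class lattices}

\begin{lemma}\label{lem:global}
Let $L$ be single-class, and let $Y$ be a lattice with embeddings $\varphi_q\colon Y\to L_q$ for all $q$. Then $Y$ embeds in $L$. For one given prime $p$, the embedding can be chosen to differ from $\varphi_p$ by an element of $\Aut(L_p)$.
\end{lemma}

\begin{proof}
By Hasse--Minkowski we may assume $Y\subset V$. At $p$, and at the finitely many $q$ with $Y\not\subset L_q$, use Witt's theorem to choose $g_q$ such that $g_q\varphi_q$ is the inclusion. Put $g_q=1$ elsewhere. Then $Y\subset gL=\sigma L$, and $\sigma^{-1}$ is the required embedding.
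\end{proof}

The next lemma takes the place of the mass formula. Its idea is that a neighbour of $L$ which loses a short vector must gain another one.

\begin{lemma}\label{lem:short}
Let $L$ be single-class with $r_p(L)\geq3$, and let $m$ be a positive integer represented by $L_q$ for all $q\neq p$. Suppose that $p\mid m$, or $p\geq5$, or $r_p(L)\geq5$. Then the vectors of $L$ with $Q\in\{m,p^2m\}$ span $V$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:local}(1) and \ref{lem:global}, there are a vector $v\in L$ and a splitting $L_p=H\perp C$ with $v=e+mf$. Let $W\subseteq L/pL=L_p/pL_p$ be spanned by the classes of the vectors in the statement. It suffices to show that $W=L/pL$.

Call $c\in C$ \emph{good} if $mQ(c)\not\equiv1\pmod p$. For good $c$ put $x=c+f-Q(c)e$. Then
\[
Q(x)=0,\qquad (x,e)=1,\qquad (x,v)=1-mQ(c)\in\Z_p^*.
\]
So $L_p=(\Z_px+\Z_pe)\perp C'$ for some $C'$. Let $g_p$ send $x$ to $x/p$ and $e$ to $pe$, and fix $C'$. Put $g_q=1$ for $q\neq p$, and $N=gL$.

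Since $(x/p,v)\notin\Z_p$, we have $v\notin N$. But $N$ is isometric to $L$, so both contain the same number of vectors with $Q=m$. Hence there is some $w\in N\setminus L$ with $Q(w)=m$. Then $pw$ lies in $L$, satisfies $Q(pw)=p^2m$, and is congruent modulo $pL_p$ to a unit multiple of $x$. Thus the class of $x$ lies in $W$.

Taking $c=0$ shows that $W$ contains $f$. Since it contains $v$, it contains $e$, and therefore every good $c$. It remains to see that the good vectors span $C/pC$.
\begin{itemize}
\item If $p\mid m$, every vector is good.
\item If $p\geq5$, one of $c$ and $2c$ is good.
\item If $r_p(L)\geq5$, then $C=H'\perp C''$ with $H'$ hyperbolic. So $C$ is spanned by the isotropic vectors $e'$, $f'$ and $c+f'-Q(c)e'$ with $c\in C''$, and these are good.\qedhere
\end{itemize}
\end{proof}

We now recall Watson's descent. Write $\Lambda=\Lambda_p(L)$. Applying $\Lambda_p$ to the lattice $(\Lambda,Q/p)$ gives
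\[
\Lambda'_p(L)=\{u\in\Lambda:\ Q(u)\in p^2\Z,\ (u,\Lambda)\subseteq p^2\Z\},
\]
and we have $pL\subseteq\Lambda'_p(L)\subseteq\Lambda\subseteq L$.

\begin{definition}
A lattice $L$ is \emph{terminal} if $2r_p(L)\geq n$ and $\Lambda'_p(L)=pL$ for all $p$.
\end{definition}

Both conditions hold automatically if $p\nmid\det(L)$. At odd primes they say that $L$ is square-free and strongly primitive in the sense of \cite{lk}.

\begin{lemma}\label{lem:descent}
Let $L$ be primitive and single-class, but not terminal. Then there are a prime $p$ and a $\Z$-module $M$ with $pM\subsetneq L\subsetneq M$ which has the following properties when $Q$ is multiplied on $M$ by a suitable power of $p$.
\begin{enumerate}
\item $M$ is a primitive single-class lattice, and $\det(L)/\det(M)$ is a power of $p$ greater than $1$.
\item $\Aut(M)$ is transitive on the $\Aut(M_p)$-orbit of $L$.
\end{enumerate}
\end{lemma}

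\begin{proof}
If $2r_p(L)<n$ for some $p$, put $M=p^{-1}\Lambda_p(L)$. The form $pQ$ is integral on $M$, with determinant $p^{2r_p(L)-n}\det(L)<\det(L)$. Otherwise choose $p$ with $\Lambda_p'(L)\neq pL$ and put $M=p^{-1}\Lambda'_p(L)$. Then $Q$ itself is integral on $M\supsetneq L$.

In both cases $pM\subseteq L\subsetneq M$, and $pM\neq L$ because $L$ is primitive. Dividing the form by a power of $p$ makes $M$ primitive and does not increase its determinant.

The construction of $M$ from $L$ commutes with local isometries. Hence $gL=\sigma L$ implies $gM=\sigma M$. This shows that $M$ is single-class, and that $\sigma\in\Aut(M)$ whenever $gM=M$.
\end{proof}

\section{Strategy}

By Lemma~\ref{lem:descent}, every primitive single-class lattice descends in finitely many steps to a terminal single-class lattice of the same dimension. In Section~\ref{sec:terminal} we bound the determinant and the dimension of the latter. In Section~\ref{sec:all} we bound the primes at which a step of the descent can be reversed, and apply Lemma~\ref{lem:short} once more to see that the search ends.

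\section{Terminal lattices}\label{sec:terminal}

\subsection{The determinant}

\begin{proposition}\label{prop:det}
A terminal single-class lattice $L$ of dimension $3\leq n\leq10$ satisfies $\det(L)\leq B(n)<2^{26}$, where $B(n)$ is given in Table~\ref{table}.
\end{proposition}

\begin{table}[h]
\caption{Determinant bounds for terminal single-class lattices}\label{table}
\begin{tabular}{lllllllll}
\toprule
$n$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$ & $10$\\
\midrule
$B(n)$ & $2^3\cdot17^3$ & $2^4\cdot17^5$ & $2^{17}$ & $2^{21}$ & $3\cdot2^{20}$ & $3\cdot2^{24}$ & $2^{20}$ & $2^{23}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
Since $r_q(L)\geq2$, each $L_q$ represents all units.

Let $n\geq5$ and $k=\lceil n/2\rceil-2$. By Lemmas~\ref{lem:local}(3) and \ref{lem:global}, $L$ contains $A_k$. Apply Lemma~\ref{lem:short} with $p=2$, taking $m=2$ if $n\leq8$ and $m=1$ if $n\geq9$. It extends $A_k$ to a sublattice of full rank by $n-k$ vectors $y$ with $(y,y)\leq8m$. Hadamard's inequality gives $\det(L)\leq(k+1)(8m)^{n-k}=B(n)$.

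Let $n\in\{3,4\}$, and let $p$ be the least prime $\geq5$ with $r_p(L)\geq3$. By Lemma~\ref{lem:global}, $L$ contains vectors with $Q=1$ and $Q=p$. They are independent because $p$ is not a square. Lemma~\ref{lem:short} with $m=1$ now gives
\[
\det(L)\leq2\cdot2p\cdot(2p^2)^{n-2}=2^np^{2n-3}.
\]
For $5\leq q<p$ we have $r_q(L)=2$, so $q^{n-2}$ divides $\det(L)$. Hence
\[
\prod_{5\leq q<p}q\ \leq\ \det(L)^{1/(n-2)}\ \leq\ 8p^3 .
\]
This fails for $p=19$, since $85085>54872$. On passing to the next prime, the left side is multiplied by at least $19$ and the right side by less than $8$, by Bertrand's postulate. So $p\leq17$.
\end{proof}

\subsection{The dimension}

\begin{proposition}\label{prop:rank}
A terminal single-class lattice $L$ has dimension $n\leq10$.
\end{proposition}

\begin{proof}
Suppose that $n\geq11$, so that $r_q(L)\geq6$ for all $q$. By (B), some maximal lattice $M$ on $V$ contains $E_8$. Thus $M=E_8\perp S$, with $S$ maximal of rank $n-8\geq3$. Again by (B), we may replace $L$ by another lattice of its genus and assume that $L\subseteq M$. Every root of $M$ lies in $E_8$ or in $S$, and hence so does every irreducible root lattice in $M$.

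\smallskip
\emph{Step 1: $L\neq M$.} Otherwise $M$ is single-class, and by (B) it contains every lattice of rank $n-3$. If $n\geq12$, then $D_{n-3}$ fits into neither $E_8$ nor $S$. If $n=11$, then $A_4\perp D_4$ would have finite index in $E_8$, but its determinant $20$ is not a square.

\smallskip
\emph{Step 2: an isotropic class orthogonal to $L$.} Choose a prime $p$ and $u\in M\setminus L$ with $pu\in L$. Put
\[
X=\{x\in M/pM:\ Q(x)=0,\ (x,M)\neq0\}.
\]
We have $pu\in\Lambda_p(L)$ and $p^2\mid Q(pu)$, while $pu\notin pL=\Lambda'_p(L)$. So some $x_0\in\Lambda_p(L)$ satisfies $p\nmid(u,x_0)$. Its class lies in $X$ and is orthogonal to $L$ modulo $p$.

\smallskip
\emph{Step 3: averaging.} Let $Y=A_1$ if $p\geq5$, and $Y=A_4$ if $p\leq3$. Then $Y_p$ is unimodular. By Lemmas~\ref{lem:local}(3) and \ref{lem:global}, the number $\nu$ of copies of $Y$ in $L$ is positive.

For $q\neq p$, choose $g_q\in\Aut(M_q)$ independently at random with respect to Haar measure. For a copy $Z\subset M$ of $Y$, let $w(Z)$ be the probability that $Z\subset g_qL_q$ for all $q\neq p$. For $x\in X$ put
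\[
F(x)=\sum_{Z\perp x}w(Z),
\]
where orthogonality is meant modulo $p$. We claim that $F$ is constant on $X$.

By (A), each $x\in X$ lifts to the vector $e$ of a hyperbolic plane in $M_p$. If $Z\perp x$, this plane can be chosen in the orthogonal complement of $Z_p$. Applying (A) to $H$ and to $Y_p\perp H$, we see that $\Aut(M_p)$ is transitive on $X$, and that any two pairs $(Z_p,x)$ with $Z\perp x$ are conjugate under it.

Fix $x\in X$, and choose $g_p$ uniformly among the elements of $\Aut(M_p)$ that send the class of $x_0$ to $x$. By Step~2, $Z\subset g_pL_p$ is impossible unless $Z\perp x$. If $Z\perp x$, then by conjugacy it has a probability $\kappa$ which depends on neither $Z$ nor $x$. So the expected number of copies of $Y$ in $gL$ is $\kappa F(x)$. But every $gL$ is isometric to $L$. Hence $\kappa F(x)=\nu>0$, which proves the claim.

By (D), $w$ takes a single value $w_0$ on the copies of $Y$ in $E_8$. To see that $w_0>0$, take $Z\subseteq A_4\subset A_5\subset E_8$. At each $q$, one of $A_4$ and $A_5$ is unimodular, and it embeds in $L_q$ because $r_q(L)\geq6$. By (A), the open set of those $g_q$ with $Z\subset g_qL_q$ is therefore nonempty. It is the whole group when $L_q=M_q$, that is, for almost all $q$.

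Write $x=a+s$ with $a\in E_8/pE_8$ and $s\in S/pS$. Let $N(a)$ be the number of copies of $Y$ in $E_8$ that are orthogonal to $a$. Then
\begin{equation}\label{eq:F}
F(a+s)=w_0N(a)+\sum_{Z\subset S,\ Z\perp s}w(Z).
\end{equation}
It remains to show that this is not constant on $X$.

\smallskip
\emph{Step 4: the case $p\geq5$.} Taking $s=0$ shows that $N$ would be constant on the $(p^4-1)(p^3+1)$ nonzero isotropic vectors of $E_8/pE_8$. Each of the $120$ copies of $A_1$ is orthogonal to $p^6-1$ of these vectors. So the constant would be
\[
\frac{120\,(p^6-1)}{(p^4-1)(p^3+1)}=\frac{120\,(p^2+p+1)}{p^3+p^2+p+1}.
\]
The last denominator exceeds $120$ and is prime to $p^2+p+1$. So this is not an integer, a contradiction.

\smallskip
\emph{Step 5: the case $p\leq3$.} Let $a_0\in E_8/pE_8$ be nonzero and isotropic. If $r_p(S)\geq3$, then $X$ contains some $s\in S/pS$, and also $a_0+s$. The copies of $A_4$ generate $E_8$, so $N(a_0)<N(0)$. Then \eqref{eq:F} gives $F(a_0+s)<F(s)$, a contradiction.

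So $r_p(S)\leq2$. Then $S$ contains no $A_4$, and $F(a+s)=w_0N(a)$. By Lemma~\ref{lem:local}(4) we have $r_p(S)\geq1$, so there is some $s$ with $Q(s)\not\equiv0$. The set $X$ contains $a_0$, and it contains $a+s$ whenever $Q(a)\equiv-Q(s)$. Thus $N$ takes the same value at $a_0$ and at all such $a$. For $a\in E_8$, however, we have the following values.
\begin{center}
\begin{tabular}{l|cc|ccc}
$p$ & \multicolumn{2}{c|}{$2$} & \multicolumn{3}{c}{$3$}\\
\hline
$Q(a)$ & $2$ & $1$ & $3$ & $1$ & $2$\\
roots orthogonal to $a$ modulo $p$ & $D_8$ & $E_7A_1$ & $E_6A_2$ & $E_7$ & $D_7$\\
$N(a)$ & $896$ & $2016$ & $216$ & $2016$ & $336$
\end{tabular}
\end{center}
To check the last row, note that $D_k$ contains $16\binom k5$ copies of $A_4$. Also, each $A_4$ is spanned by $240$ ordered quadruples of roots with mutual inner products $1$. There are $72\cdot20\cdot9\cdot4$ such quadruples in $E_6$, and $126\cdot32\cdot15\cdot8$ in $E_7$.

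For each $p$, the value in the isotropic column $Q(a)=p$ differs from the others. This is the final contradiction.
\end{proof}

\section{Completing the classification}\label{sec:all}

For a lattice $M$ of dimension $n\geq3$, define the finite set of primes
\[
P(M)=\{p:\ p\mid\det(M)\ \text{ or }\ (p-1)\,p^{\lceil n/2\rceil-2}<\#\Aut(M)\}.
\]

\begin{lemma}\label{lem:primes}
If $n\geq3$ in Lemma~\ref{lem:descent}, then $p\in P(M)$.
\end{lemma}

\begin{proof}
Suppose that $p\nmid\det(M)$. By (A), every isometry of the nondegenerate space $M/pM$ lifts to $M_p$. By Lemma~\ref{lem:descent}(2), the orbit of the proper nonzero subspace $U=L/pM$ under these isometries has at most $\#\Aut(M)$ members. The orbit of $U^\perp$ has the same size, so we may assume that $0<\dim U\leq\lfloor n/2\rfloor$.

Take $0\neq u\in U$. By Witt's theorem, the members of the orbit cover all nonzero vectors $y$ with $Q(y)=Q(u)$. There are at least $(p-1)p^{n-2}$ of these: writing $M/pM=H\perp C$ and $y=se+tf+c$, we may choose $s\neq0$ and $c$ freely and solve for $t$. Each member contains fewer than $p^{\lfloor n/2\rfloor}$ nonzero vectors. So there are more than $(p-1)p^{\lceil n/2\rceil-2}$ members.
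\end{proof}

\begin{proposition}\label{prop:finite}
There are finitely many isometry classes of primitive single-class lattices of dimension $n\geq3$, and all of them have $n\leq10$.
\end{proposition}

\begin{proof}
Let $L$ be such a lattice. Lemma~\ref{lem:descent} and Proposition~\ref{prop:rank} give $n\leq10$. By (C), all isometry groups in these dimensions have order less than $b=3^{100}$. Proposition~\ref{prop:det}, Lemmas~\ref{lem:descent}(1) and \ref{lem:primes}, and induction on the determinant show that every prime factor of $\det(L)$ is at most $b$.

Let $R$ be the product of the primes $q\leq b$, and let $p$ be the least prime above $b$. Since $L$ is primitive, it represents some $u_q$ prime to $q$ for each $q\leq b$. Choose $1\leq m\leq4R$ with $m\equiv u_2\pmod 8$ and $m\equiv u_q\pmod q$ for all odd $q\leq b$. Then $m/u_q$ is the square of a $q$-adic unit, so $L_q$ represents $m$ for $q\leq b$. For $q>b$ we have $r_q(L)=n\geq3$, and $L_q$ represents $m$ by Lemma~\ref{lem:local}(1).

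Lemma~\ref{lem:short} and Hadamard's inequality now give $\det(L)\leq(8p^2R)^n$, and (C) finishes the proof.
\end{proof}

This enormous bound serves only to prove termination. It plays no part in the search.

\begin{algo}\label{alg}
The input is an integer $3\leq n\leq10$.
\begin{enumerate}
\item Let $\mathcal L$ be a list of representatives of the terminal single-class lattices of dimension $n$ and determinant at most $B(n)$.
\item Take a member $M$ of $\mathcal L$ that has not been treated yet. If there is none, return $\mathcal L$.
\item For each $p\in P(M)$ and each $L$ with $pM\subsetneq L\subsetneq M$, rescale $L$ to be primitive. Append it to $\mathcal L$ if it is single-class and not isometric to a member of $\mathcal L$.
\item Mark $M$ as treated and go to step (2).
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:finite}. By (C), each step of the algorithm is a finite computation. The members of $\mathcal L$ are primitive, single-class and pairwise non-isometric, so the algorithm terminates by Proposition~\ref{prop:finite}.

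Let $L$ be any primitive single-class lattice of dimension $n$. We show by induction on $\det(L)$ that its class is represented in $\mathcal L$. If $L$ is terminal, it is found in step (1), by Proposition~\ref{prop:det}. Otherwise take $M$ and $p$ from Lemma~\ref{lem:descent}. By induction the class of $M$ is represented in $\mathcal L$, and $p\in P(M)$ by Lemma~\ref{lem:primes}. So the class of $L$ is met in step (3).
\end{proof}

\begin{remark}
In step (1) it is enough to test one lattice from each genus; an algorithm that produces such lattices is given in \cite{acgw}. For the same reason, step (3) needs only one $L$ from each $\Aut(M_p)$-orbit. In practice the class number would be tested with neighbours, as surveyed in \cite{voight}. The mass condition of \cite{lk} can be added as a filter to save time, but the proof does not need it.
\end{remark}

\end{document}
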